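\documentclass[a4paper,11pt]{article}
\pdfoutput=1
\usepackage{jheppub}
\usepackage{bm}
\usepackage[T1]{fontenc}
\newcommand{\ri}{{\rm i}}
\newcommand{\cM}{{\cal M}}

\title{\boldmath Recapture and annihilation of superheavy Kaluza-Klein pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{A gauge field rolling along a compact dimension creates Kaluza-Klein (KK) particles by the Schwinger effect. They have been proposed as superheavy dark matter, with a relic density proportional to the Schwinger factor $e^{-S}$. We recompute this density in five-dimensional (5D) quantum electrodynamics (QED), including the force between the two members of a pair. The partners are born at nearly the same point, and their mass grows so fast that their comoving separation increases only logarithmically. We show that, in the dilute regime required by observations, they are recaptured into a bound state. We bound its principal quantum number and find that the fraction of pairs left after a time $t$ is at most $2^{3/2}\exp[-(t/t_*)^{1/4}]$, with $t_*$ given in closed form. The derivation uses the WKB approximation. For a constant electric field we also establish the capture directly from the Schr\"odinger equation. Unless an ambient medium separates the partners, the term of order $e^{-S}$ is therefore absent from the present relic density. For the proposed extra-natural inflation model we find $t_*\lesssim10^{-11}$~s. We estimate the remainder due to overlapping pairs to be of order $e^{-2S}$.}

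\begin{document}
\maketitle
\flushbottom

\section{Introduction}

Compact extra dimensions are usually too small for their Kaluza-Klein (KK) excitations to be produced, even in the early universe. They do leave light fields in four dimensions. One example is the Wilson line of a higher-dimensional gauge field. Its potential is protected by gauge symmetry, which makes it a good inflaton candidate~\cite{ArkaniHamed,Kaplan}.

A moving Wilson line is an electric field along the compact direction. It shifts the KK momenta of charged fields, and a KK mode is pair-produced when its momentum passes through zero~\cite{Furuuchi,Yamada24,Abe}. Yamada~\cite{Yamada25} showed that this KK-Schwinger effect operates in extra-natural inflation with several charged fields, and also when the Wilson line is a spectator. The particles end up with masses of the order of the compactification scale, and KK number conservation forbids their decay. Their relic density was therefore obtained by redshifting the number produced, which is proportional to $e^{-S}$ with $S$ the Schwinger exponent. This gives superheavy dark matter for a suitably large $S$ and overcloses the universe for smaller $S$. Later studies use the electric field as a source of cosmological collider signals~\cite{Sundrum}, or take the Wilson line itself as dark matter~\cite{Brax}. To our knowledge the relic formula of~\cite{Yamada25} has not been revised.

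Annihilation was considered in~\cite{Yamada25} through a Boltzmann equation, whose rate vanishes at low density. That equation assumes that particles and antiparticles are uncorrelated. In the KK-Schwinger effect they are strongly correlated. The two members of a pair run around the circle in opposite directions and hardly move in the three large dimensions. Each particle stays much closer to its own partner than to any other particle, and together they carry neither charge nor KK number.

In this work, we follow such a pair from its creation to its annihilation. We show that the attraction between the partners always turns them around in a matter- or radiation-dominated universe. We then bound the size of the resulting atom and obtain its lifetime, which does not grow as the pairs become rarer. The relic density of~\cite{Yamada25} is multiplied by the survival fraction~\eqref{main}, which is negligible today unless the gauge coupling is extremely small. Our calculation determines the one-pair term of an expansion in $e^{-S}$. For the terms involving several pairs we give only an estimate.

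Several related mechanisms are known. The recapture of a charge by its own partner was studied by Onsager for ions diffusing in a medium~\cite{Onsager}. The formation of primordial black hole binaries in the radiation era~\cite{Nakamura,AliHaimoud} obeys the same classical equation as the late stage of our problem. There the companion is a random neighbor, whereas here its distance is fixed by the quantum state. Bound states are known to deplete thermal dark matter~\cite{vonHarling}, and gravitational atoms of superheavy particles were studied in~\cite{Nielsen}. Annihilation of particles created by a moving modulus was discussed in~\cite{Kofman04}, and it was noted in~\cite{Kleban} that scattering could matter when an electric field wraps a compact dimension.

The paper proceeds as follows. Sec.~\ref{setup} introduces the model and derives the wave function of a pair. Sec.~\ref{capture} shows that the pair is captured. Sec.~\ref{fate} gives the relic abundance and applies it to an inflaton and a spectator, and Sec.~\ref{conclusion} contains our conclusions. Appendix~\ref{appA} proves the quantum bound used in Sec.~\ref{beyond}. Appendix~\ref{appB} treats the residual oscillation of the Wilson line.

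\section{Setup: KK modes in a rolling Wilson line background}\label{setup}

We use the 5D QED model of~\cite{Yamada25}, with the metric
\begin{align}
ds^2=b^{-1}\left(-dt^2+a^2d\bm x^2\right)+b^2dy^2,\qquad y\sim y+2\pi R,
\end{align}
and a stabilized radion $b$. Let $\vartheta$ be the canonical Wilson line field and $m_\vartheta$ its mass. The $n$-th KK mode of a complex scalar with charge $q$ and bulk mass $m_0$ has the 4D mass
\begin{align}
\omega=\sqrt{m^2+(M-g_q\vartheta)^2},\qquad M=\frac{n}{Rb^{3/2}},\quad g_q=\frac{qg_0}{\sqrt b},\quad m=\frac{m_0}{\sqrt b},\label{mass}
\end{align}
where $g_0$ is the dimensionless gauge coupling. The same $g_q$ is the coupling to the massless 4D photon of this U(1), and we write $\alpha_q=g_q^2/4\pi$. The field settles at $\vartheta=0$, so that for $m\ll M$ the final mass is $M$.

Production occurs at the crossing $g_q\vartheta=M$. There we set $a=1$ and the conformal time $\eta=0$, and we denote the Hubble parameter by $H_1$. We define
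\begin{align}
v=g_q|\dot\vartheta|_{\eta=0},\qquad S=\frac{\pi m^2}{v},\qquad \cM(\eta)=a\,\omega .
\end{align}
A prime will denote $d/d\eta$. The field typically moves by one level spacing in about a Hubble time, so that $v\sim MH_1\gg H_1^2$. We make the following assumptions:
\begin{itemize}
\item The level is crossed once, and the backreaction on $\vartheta$ is negligible, as in~\cite{Yamada25}.
\item Production is dilute and the coupling is weak: $S\gg1$ and $\alpha_q\sqrt S\ll1$.
\item After the crossing the universe is homogeneous and radiation dominated, possibly following a matter-dominated stage.
\item There is no plasma of U(1) photons or other U(1)-charged particles. This is in line with the reheating scenario of~\cite{Yamada25}, in which the inflaton decays only to the standard model.
\end{itemize}

\subsection{Pair production from vacuum}

A mode of comoving momentum $k$ has the frequency $\Omega_k=\sqrt{k^2+\cM^2}$ in conformal time. The operators annihilating particles and antiparticles at time $\eta$ are related to the initial ones by
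\begin{align}
\hat A_{\bm k}=\alpha_k\hat a_{\bm k}+\beta_k^*\hat b^\dagger_{-\bm k},\qquad
\hat B_{\bm k}=\alpha_k\hat b_{\bm k}+\beta_k^*\hat a^\dagger_{-\bm k},
\end{align}
where $\alpha_k$ and $\beta_k$ include the dynamical phases. Near the crossing $\Omega_k^2=k^2+m^2+v^2\eta^2$. The standard connection formula for this frequency~\cite{KLS} gives, after the crossing and up to a constant phase,
\begin{align}
|\beta_k|^2=e^{-\pi\sigma},\qquad
\alpha_k\beta_k^*=\sqrt{e^{-\pi\sigma}(1+e^{-\pi\sigma})}\,\exp\left(\ri\phi_k-2\ri\int_0^\eta\Omega_k\,d\eta'\right).\label{bog}
\end{align}
Here $\sigma=(k^2+m^2)/v$, and $\phi_k=\arg\Gamma\left(\frac{1+\ri\sigma}{2}\right)+\frac\sigma2\left(1+\ln\frac2\sigma\right)$ is $\mathcal O(1/\sigma)$. The comoving density of pairs and their final energy density are
\begin{align}
\bar n=\int\frac{d^3\bm k}{(2\pi)^3}|\beta_k|^2=\frac{v^{3/2}}{8\pi^3}e^{-S},\qquad
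\rho^{(0)}_{KK}=\frac{2M\bar n}{a^3}.\label{rho0}
\end{align}
This is the relic formula of~\cite{Yamada25}. It uses only $|\beta_k|^2$. The product $\alpha_k\beta_k^*$ averages out of the energy density, but it records where the partner of each particle is.

\subsection{Wave function of a pair}

The typical momentum satisfies $k^2\sim m^2/S$, so the particles are non-relativistic in the three large dimensions from the start. We may expand $\Omega_k=\cM+k^2/2\cM$ in~\eqref{bog}. The next term changes the phase by $\mathcal O(k^4/vm^2)=\mathcal O(1/S)$. Then
\begin{align}
\alpha_k\beta_k^*\propto\exp\left[-\left(\frac\pi2+\ri\tau\right)\frac{k^2}{v}\right],\qquad
\tau(\eta)\equiv v\int_0^\eta\frac{d\eta'}{\cM}.\label{psik}
\end{align}
Let $\psi(\bm r)$ be the normalized Fourier transform of this function,
\begin{align}
\psi(\bm r)\propto\exp\left(-\frac{vr^2}{2\pi+4\ri\tau}\right),\qquad
|\psi(\bm r)|^2=\left(\frac{v}{\pi^2+4\tau^2}\right)^{3/2}\exp\left(-\frac{\pi vr^2}{\pi^2+4\tau^2}\right).\label{psir}
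\end{align}
For the local densities of particles and antiparticles, Wick's theorem gives
\begin{align}
\langle\hat n_A(\bm r)\hat n_B(\bm 0)\rangle
=\bar n^2+\left|\int\frac{d^3\bm k}{(2\pi)^3}\alpha_k\beta^*_ke^{\ri\bm k\cdot\bm r}\right|^2
\simeq\bar n^2+\bar n\,|\psi(\bm r)|^2 .\label{wick}
\end{align}
Thus, although the state is homogeneous, every particle has one antiparticle at a comoving distance $r\sim\tau/\sqrt v$, with relative wave function $\psi$. The Boltzmann equation retains only the term $\bar n^2$.

The function $\tau$ grows very slowly. While the electric field is constant, $\cM=\sqrt{m^2+v^2\eta^2}$ and $\tau={\rm arcsinh}(v\eta/m)\simeq\ln(2\cM/m)$. Once the mass has settled, $d\tau=v\,dt/(a^2M)$. A matter era then adds at most the initial value of $2v/(a^2HM)$. A radiation era adds the constant $v/(a^2HM)$ per e-fold. Both are at most of order one, so $\tau$ never grows faster than $\ln\eta$.

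For $\tau\gg1$, the ratio of the two terms in~\eqref{wick} at $r=0$ is
\begin{align}
\Delta\equiv\frac{\bar n}{|\psi(0)|^2}=\left(\frac\tau\pi\right)^3e^{-S}.\label{overlap}
\end{align}
This is the mean number of other pairs in the volume occupied by one pair. It is tiny whenever~\eqref{rho0} is compatible with observations and $M$ is large. Consider a crossing in the radiation era with $v=MH_1$. The entropy density is $s=2.3\,g_*^{1/4}(H_1M_{\rm pl})^{3/2}$. For $g_*=106.75$, the dark matter bound $\rho_{KK}^{(0)}/s\le0.44$~eV reads
\begin{align}
e^{-S}\le\left(\frac{3\times10^8\ {\rm GeV}}{M}\right)^{5/2}.\label{DMbound}
\end{align}
For $M\gtrsim10^{11}$~GeV the system is therefore a gas of isolated pairs, and at leading order in $\Delta$ we have a two-body problem.

\section{Capture of KK pairs}\label{capture}

\subsection{Force between the partners}

All long-range forces between the partners are attractive. Photon exchange gives a Coulomb potential of strength $\alpha_q$. Both masses depend on $\vartheta$ in the same way, with $|\partial\omega/\partial\vartheta|\simeq g_q$. Exchange of $\vartheta$ therefore adds another $\alpha_q$ at distances below $1/m_\vartheta$. Gravity attracts, and so does the graviphoton because the KK numbers are opposite. We denote the total strength by $\alpha_e\ge\alpha_q$ and treat it as a small constant.

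In cosmic time, the Lagrangian of the comoving separation is $\frac14\omega a^2\dot{\bm r}^2+\alpha_e/(ar)$. The Hamiltonian in conformal time is then
\begin{align}
E=\frac{\bm p^2}{\cM(\eta)}-\frac{\alpha_e}{r}.\label{ham}
\end{align}
This is a hydrogen atom with a growing mass. The rolling of $\vartheta$ and the cosmic expansion both enter only through $\cM$.

During production the interaction changes the state by a relative amount $\alpha_em/k\sim\alpha_e\sqrt S$, which is small. It becomes important when $\alpha_e\eta/r\gtrsim1$. By then $r\ll\eta$, so retardation is negligible. We can thus use~\eqref{psir} as the initial state for~\eqref{ham}.

\subsection{Turning of the trajectories}\label{turning}

At weak coupling, $\tau$ becomes large before the force has acted. The state~\eqref{psir} is then an outgoing s-wave of WKB form, with local momentum $vr/2\tau$. It corresponds to a family of radial trajectories with $p=k$ and $r=2k\tau/v$, distributed as
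\begin{align}
dP=\frac{2}{\sqrt\pi}\sqrt x\,e^{-x}dx,\qquad x\equiv\frac{\pi k^2}{v}.\label{dist}
\end{align}
They obey $r'=2p/\cM$ and $p'=-\alpha_e/r^2$. As long as a trajectory moves outward, $0<p\le k$, and hence
\begin{align}
r(\eta)\le\frac{2k\tau(\eta)}{v},\qquad
p(\eta)\le k-\frac{\alpha_ev^2}{4k^2}\int^\eta\frac{d\eta'}{\tau^2(\eta')}.
\end{align}
The integral diverges, because $\tau$ is at most logarithmic in $\eta$. Therefore {\it every trajectory turns around, for any $k$ and any $\alpha_e>0$}. For a constant mass in flat spacetime we would instead have $\tau\propto\eta$ and a convergent integral, which is why ordinary Schwinger pairs escape.

Let $\eta_t$ be the turning time and $r_t$ the separation at that time. The force on the way out is at least $\alpha_e/r_t^2$, so that
\begin{align}
r_t\le\frac{2k\tau(\eta_t)}{v},\qquad \eta_t\le\frac{kr_t^2}{\alpha_e}.\label{turn}
\end{align}
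At the turning point $E=-\alpha_e/r_t$. From~\eqref{ham},
\begin{align}
E'=-\frac{\cM'}{\cM^2}\,\bm p^2 .\label{Eprime}
\end{align}
If $\cM$ does not decrease, we conclude that
\begin{align}
E\le-\frac{\alpha_e}{r_t},\qquad r\le r_t\qquad\text{for all }\eta\ge\eta_t .\label{bound}
\end{align}
The pair is bound, and it never becomes larger in comoving size. The overlap~\eqref{overlap} should accordingly be evaluated at $\tau(\eta_t)$. The damped oscillation of $\vartheta$ adds a small ripple to $\cM$, which we discuss below and in appendix~\ref{appB}.

\subsection{Principal quantum number of the bound state}\label{level}

The lifetime depends on the level in which the pair ends up. We define the instantaneous principal quantum number $J$ by
\begin{align}
E=-\frac{\alpha_e^2\cM}{4J^2}.
\end{align}
The equations of motion give $(\bm r\cdot\bm p)'=\bm p^2/\cM+E$. Combining this with~\eqref{Eprime}, we find the exact relation
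\begin{align}
\left(\frac1{J^2}\right)'=\frac{4Q}{\alpha_e^2}\,(\bm r\cdot\bm p)',\qquad Q\equiv\frac{\cM'}{\cM^2}.\label{Jeq}
\end{align}
Moreover $r^2\bm p^2=\cM(\alpha_er-|E|r^2)\le J^2$, so that $|\bm r\cdot\bm p|\le J$.

Let $\gamma\ge v$ be an upper bound on $\cM'$ until the capture is complete. We define a number $N$ and a time $\eta_c$ by
\begin{align}
N=2\gamma r_t^2,\qquad \alpha_e\cM(\eta_c)=8\gamma^2r_t^3,\label{etac}
\end{align}
and suppose that $Q$ is non-negative and non-increasing after $\eta_c$. We now show that $J\le N$ for all $\eta\ge\eta_t$.

First, $\eta_c$ is later than $\eta_t$. Indeed,~\eqref{turn} gives $\alpha_e\cM(\eta_t)\le\gamma kr_t^2$, and $k\ll vr_t\le\gamma r_t$ for $\tau\gg1$. Between $\eta_t$ and $\eta_c$, the bound~\eqref{bound} then implies
\begin{align}
J^2\le\frac{\alpha_e\cM(\eta_c)\,r_t}{4}=\frac{N^2}{2}.\label{Jc}
\end{align}
For $\eta>\eta_c$ we integrate~\eqref{Jeq} by parts. As long as $J\le N$,
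\begin{align}
\left|\frac1{J^2(\eta)}-\frac1{J^2(\eta_c)}\right|
&<\frac{4N}{\alpha_e^2}\left[Q(\eta)+Q(\eta_c)+\int_{\eta_c}^\eta|Q'|\,d\eta'\right]\nonumber\\
&=\frac{8NQ(\eta_c)}{\alpha_e^2}\le\frac{8N\gamma}{(8\gamma^2r_t^3)^2}=\frac1{N^2}.
\end{align}
Together with~\eqref{Jc} this gives $J^{-2}>N^{-2}$, so $J$ can never reach $N$. Using~\eqref{turn}, we obtain
\begin{align}
J\le N_*\,x,\qquad N_*\equiv\frac{8}{\pi}\frac{\gamma}{v}\,\tau^2 .\label{Nstar}
\end{align}
Here $\tau$ stands for $\tau(\eta_t)$. It depends only logarithmically on $k$ and $\alpha_e$, and we treat it as a constant. The level reached by the pair is thus almost independent of the strength of the force. The action scale $\gamma r_t^2\gtrsim\tau^2$ is large, which justifies the WKB approximation.

The conditions on $\cM$ hold in both situations of interest.

{\it Capture during the first roll.} Here $\cM\simeq v\eta$, so that $\gamma=v$ and $Q=1/(v\eta^2)$. The capture is completed in this stage if $\cM(\eta_c)\ll M$, which parametrically means $M\gg\tau^3\sqrt v/\alpha_e$. For $v\sim Mm_\vartheta$ this is the condition $m_\vartheta\ll\alpha_e^2M/\tau^6$, satisfied by any sufficiently light Wilson line. It also says that the orbital frequency $\alpha_e^2M/2J^3$ is much larger than $m_\vartheta$. The later oscillation of $\vartheta$ is then adiabatic and leaves $J$ unchanged.

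{\it Capture after the mass has settled.} Here $\cM=aM$, so that $Q=H/M$ decreases. The slope $\cM'=a^2HM$ grows in a matter era and is constant in the radiation era. If the matter era lasts from the crossing until $H=H_R$, we have
\begin{align}
\gamma\simeq\max\left[v,\ MH_1\left(\frac{H_1}{H_R}\right)^{1/3}\right].\label{gamma}
\end{align}

\subsection{Capture beyond the WKB approximation}\label{beyond}

One may ask whether a part of the wave function escapes although no trajectory does. For a constant electric field this can be excluded without the WKB approximation.

Since~\eqref{ham} depends on time, we define the energy distribution at time $\eta$ by Fourier analysis of the state over a short window. In appendix~\ref{appA} we prove that, for $\tau(\eta)\ge4$,
\begin{align}
{\rm Prob}\left(E>-\frac{A}{4\eta}\right)\le C\,e^{-A/2},\qquad
A\equiv\frac{1}{4\tau(\eta)}\left(\frac{\alpha_e\cM}{\sqrt v}\right)^{2/3},\label{exact}
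\end{align}
where $C$ is a numerical constant. The bound refers to a solution that agrees with~\eqref{psir} at birth up to $\mathcal O(\alpha_e\sqrt S)$, which is the accuracy of that initial state.

The energy resolution of the window is $\sqrt A/\eta$, much finer than the threshold $A/4\eta$ when $A\gg1$. Without the interaction all energies would be positive. With it, the weight of positive energies tends to zero faster than any power of the mass. This sets in at $\cM\sim\tau^{3/2}\sqrt v/\alpha_e$, which matches the classical turning time~\eqref{turn} up to a factor $\sqrt\tau$.

\section{Fate of superheavy KK pairs}\label{fate}

\subsection{Annihilation and relic abundance}

The bound pair has vanishing total KK number and can annihilate into zero modes. The threshold cross section for two scalars to give two photons is $\sigma v_{\rm rel}=2\pi\alpha_q^2/M^2$. The s-wave level $J$ has the physical density $|\psi_J(0)|^2=\alpha_e^3M^3/(8\pi J^3)$ at the origin. Other channels only add to the rate, so
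\begin{align}
\Gamma_J\ge\frac{\alpha_q^2\alpha_e^3M}{4J^3}.
\end{align}
By~\eqref{Nstar}, a pair with a given $x$ annihilates at a rate of at least $1/(t_*x^3)$, where $t_*$ is defined below.

We count $t$ from the time at which the mass has settled. Any further wait for the capture is negligible. In the radiation era,~\eqref{etac} corresponds to the cosmic time $4N^3/(\alpha_e^2M)=\alpha_q^2\alpha_e\,t_*x^3$. Averaging over~\eqref{dist}, the surviving fraction satisfies
\begin{align}
F(t)\le\frac2{\sqrt\pi}\int_0^\infty dx\,\sqrt x\,\exp\left(-x-\frac{t}{t_*x^3}\right).
\end{align}
The minimum of $x/2+y/x^3$ over $x$ is $\frac23(6y)^{1/4}$, which exceeds $y^{1/4}$. The remaining integral with weight $e^{-x/2}$ equals $2^{3/2}$. At leading order in $\Delta$ we thus arrive at our main result,
\begin{align}
\rho_{KK}=F(t)\,\rho^{(0)}_{KK},\qquad
F(t)\le2^{3/2}\exp\left[-\left(\frac t{t_*}\right)^{1/4}\right],\qquad
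t_*=\frac{4}{\alpha_q^2\alpha_e^3M}\left(\frac{8\gamma\tau^2}{\pi v}\right)^3 .\label{main}
\end{align}
For example, $F<10^{-20}$ after $5\times10^6\,t_*$. The time $t_*$ contains no factor $e^{S}$. Raising the bulk mass makes the pairs rarer but does not make them live longer.

The conclusion does not depend on the pair remaining in an s-wave. A Kepler orbit with physical semi-major axis $\ell=2J^2/(\alpha_eM)$ radiates the dipole power $\frac83\alpha_q\alpha_e^2\langle r^{-4}\rangle/M^2$, where $r$ is now the physical separation. For any eccentricity, $\langle r^{-4}\rangle\ge\langle r^{-1}\rangle^4=\ell^{-4}$. Since the energy is $-\alpha_e/2\ell$, the orbit shrinks at the rate $-\dot\ell\ge16\alpha_q\alpha_e/(3M^2\ell^2)$. The pair therefore reaches the lowest levels within the time
\begin{align}
t_{\rm rad}\le\frac{M^2\ell^3}{16\alpha_q\alpha_e}=\frac{J^6}{2\alpha_q\alpha_e^4M}.\label{trad}
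\end{align}
This covers pairs that acquire angular momentum from weak tidal fields. It also covers spinor pairs, which have the same momentum distribution~\cite{Peloso} and feel the same force.

\subsection{Illustrative models}\label{models}

We first consider the extra-natural inflation model in appendix~E of~\cite{Yamada25}. It was chosen there to satisfy the constraint
\begin{align}
r_{KK}\le5.6\times10^{-21}\left(\frac{10^{11}\ {\rm GeV}}{T_R}\right),\label{rKK}
\end{align}
where $r_{KK}$ is the ratio of $\rho_{KK}^{(0)}$ to the inflaton energy density and $T_R$ is the reheating temperature. In Planck units the model has $R\simeq89$, $g_0=0.009$, $b\simeq0.095$, $q=5$ and $m_0\simeq3.8\times10^{-4}$. Eq.~\eqref{mass} then gives, for $n=1$,
\begin{align}
M\simeq0.38,\qquad m\simeq1.2\times10^{-3},\qquad\alpha_q\simeq1.7\times10^{-3}.
\end{align}
The model is obtained from one with $r_{KK}\sim10^{-5}$ by raising the bulk mass, so we take $S\simeq35$. This implies $v\simeq1.3\times10^{-7}$, $\tau\simeq\ln(2M/m)\simeq6$ and $\Delta\sim4\times10^{-15}$.

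With $H_1\simeq2\times10^{-6}$ and $T_R=10^{11}$~GeV, eq.~\eqref{gamma} gives $\gamma/v\simeq4\times10^3$, and hence $N_*\simeq4\times10^5$. Keeping only the photon force, $\alpha_e=\alpha_q$, we find
\begin{align}
t_*\sim10^{-11}\ {\rm s}.
\end{align}
The gravitational forces shorten this further. Even the bound~\eqref{trad} for a circular orbit with $J=N_*$ is only about $10^5$~s. The isolated pairs of this model do not survive to the present.

Next we consider a spectator that starts to roll in the radiation era, with $M=10^{16}$~GeV, $\alpha_q=10^{-2}$, $H_1=100$~GeV and $v=MH_1$. According to~\eqref{DMbound}, the formula~\eqref{rho0} would account for all of the dark matter at $S\simeq43$. In fact the pairs are captured during the first roll, with $\alpha_e=2\alpha_q$, $\tau\simeq8$ and $N_*\simeq160$. Their lifetime scale is $t_*\sim10^{-24}$~s.

A small coupling helps very little. For such a spectator with $M\ge10^{11}$~GeV and $\alpha_q\ge10^{-7}$, we have $N_*\lesssim10^3$, and $t_*$ is below $10^{-7}$ of the age of the universe.

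\subsection{Residual abundance}\label{residual}

A KK particle can survive if something else separates it from its partner. The simplest possibility is a second pair. One at a distance $D\gg r_t$ exerts a tidal force of relative size at most $(r_t/D)^3$, so only overlapping pairs are strongly disturbed. They make up a fraction of order $\Delta$. Even if all of them survived, they would contribute only
\begin{align}
\rho_{KK}\sim\Delta\,\rho_{KK}^{(0)}\propto\tau^3e^{-2S}.\label{res}
\end{align}
This is an order-of-magnitude estimate, since we have not solved the four-body problem.

If this channel dominates, the bound~\eqref{rKK} applies to $\Delta\,r_{KK}$ instead of $r_{KK}$. For the inflation model above, $S\gtrsim20$ then suffices in place of $S\gtrsim35$. This allows $r_{KK}$ up to about $10^{-14}$, more than six orders of magnitude above~\eqref{rKK}.

Other agents may leave a larger remainder, and we have not computed their effect. They include a U(1) plasma, nonlinear structures formed in a long matter era, and the absorption of $\vartheta$ quanta described in appendix~\ref{appB}. In particular, the spectator example of~\cite{Yamada25} contains light $q=1$ fields whose zero modes can form a plasma, so it lies outside our assumptions. The same is true for $S=\mathcal O(1)$, where the pairs overlap. We therefore do not dispute the overproduction found in~\cite{Yamada25} for light bulk masses.

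\section{Conclusion and discussions}\label{conclusion}

We have recomputed the relic abundance of KK particles created by a rolling Wilson line, keeping the correlation between the two members of each pair. The growth of the mass, which makes these particles superheavy, also prevents the partners from moving apart. Their attraction binds them in a level limited by~\eqref{Nstar}, and they annihilate as described by~\eqref{main}. For a constant electric field, the capture also follows from the quantum bound~\eqref{exact}.

KK number conservation is thus not sufficient to make these particles dark matter. The exponential suppression needed to avoid overclosure isolates the pairs, and isolated pairs annihilate. A viable model must include a mechanism that separates the partners, and its relic density will depend on that mechanism. For the same reason, the overclosure constraint on extra-natural inflation and on light Wilson lines is weaker in the dilute regime than~\eqref{rKK} suggests.

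The main open problem is the coefficient of the $e^{-2S}$ term. It would also be useful to study repeated crossings, since a bound pair is released whenever its members become light again. Finally, the argument of Sec.~\ref{capture} used only a dilute gas of pairs, a growing comoving mass and a $1/r$ attraction. It may therefore apply to other non-perturbative sources of heavy dark matter with small occupation numbers.

\appendix

\section{Capture in a constant electric field}\label{appA}

We derive~\eqref{exact} by continuing the Schr\"odinger equation to complex time. A component of positive energy grows in the upper half plane, so we only need to show that the whole state decays there. Continuation in time is used in a similar spirit for multistate Landau-Zener problems~\cite{Shytov}. The weighted estimate below follows the method of Davies~\cite{Davies}.

We measure $r$ in units of $v^{-1/2}$ and use $\tau$ as the time. In a constant field $\cM=m\cosh\tau$. We replace this by $me^\tau/2$ in the interaction, which affects only the early stage, where the interaction is $\mathcal O(\alpha_e\sqrt S)$. Then
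\begin{align}
\ri\partial_\tau\psi=\left(\bm p^2-\frac{T_0e^\tau}{r}\right)\psi,\qquad T_0=\frac{\alpha_em}{2\sqrt v}\ll1 .\label{sch}
\end{align}
In these variables $A(\tau)=(T_0e^\tau)^{2/3}/4\tau$, and a time dependence $e^{-\ri\nu\tau}$ corresponds to $E=\nu/\eta$.

The normalized free solution~\eqref{psik} is ${\cal N}e^{-(\pi/2+\ri\tau)p^2}$. We take the solution of~\eqref{sch} that coincides with it at $\tau=\ri\pi/4$,
\begin{align}
\psi(\ri\pi/4)={\cal N}e^{-\pi p^2/4},\qquad\|\psi(\ri\pi/4)\|^2=2^{3/2}.
\end{align}
Along any path on which ${\rm Im}\,\tau$ decreases,~\eqref{sch} is a parabolic equation, and $1/r$ is infinitesimally bounded relative to $\bm p^2$. The solution is therefore analytic for ${\rm Im}\,\tau<\pi/4$. At $\tau=0$ it equals the free one up to $\mathcal O(T_0)$.

\subsection{Decay at complex time}

The solution is bounded in the half strip ${\rm Re}\,\tau\ge0$, $0\le{\rm Im}\,\tau<\pi/4$. To see this, we first descend along the imaginary axis. The real part of the Hamiltonian is at least $-T_0^2/4$ there, so the norm grows by at most $e^{\pi T_0^2/16}$. We then move horizontally along $\tau=u+\ri y$, where
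\begin{align}
\partial_u\|\psi\|^2=-2T_0e^u\sin y\,\langle\psi|r^{-1}|\psi\rangle\le0 .
\end{align}
Hence $\|\psi\|\le2$ in the half strip.

To obtain decay, we fix a real $\tau\ge3$ and follow the straight path $u+\ri y(u)$, with
\begin{align}
y(u)=\frac\pi4-\epsilon u,\qquad\epsilon=\frac{\pi}{8\tau},\qquad0\le u\le\tau .
\end{align}
It ends at $\tau+\ri\pi/8$. Along it,
\begin{align}
\partial_u\psi=-(\ri+\epsilon)\left(\bm p^2-\frac{T_0e^{u+\ri y}}{r}\right)\psi .
\end{align}
The potential term on the right has the real part $-T_0e^u(\sin y-\epsilon\cos y)/r$. This is at most $-T_0e^u/4r$, because $y\ge\pi/8$ and $\epsilon\le\pi/24$.

Let $f=e^{w(u)r^2}\psi$. The kinetic operator acts on $f$ as $(\bm p+2\ri w\bm r)^2$, and
\begin{align}
{\rm Re}\,\langle f|(\ri+\epsilon)(\bm p+2\ri w\bm r)^2|f\rangle
&=\epsilon\|\bm pf\|^2-4\epsilon w^2\|\bm rf\|^2-4w\,{\rm Re}\langle\bm pf|\bm rf\rangle\nonumber\\
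&\ge-4Kw^2\|\bm rf\|^2,\qquad K\equiv\epsilon+\frac1\epsilon .
\end{align}
We choose $1/w=2\pi+8Ku$, so that $\partial_uw=-8Kw^2$. The same inequality with the weight truncated at large $r$ shows that $\|f\|$ stays finite. Collecting the terms,
\begin{align}
\partial_u\ln\|f\|\le-\min_r\left(4Kw^2r^2+\frac{T_0e^u}{4r}\right)=-\frac34\left(4Kw^2\right)^{1/3}\left(T_0e^u\right)^{2/3}.\label{weighted}
\end{align}
For $\tau\ge3$ we have $2.54\,\tau\le K\le2.6\,\tau$ and $1/w\le21.5\,\tau^2$. Hence $4Kw^2\ge1/(46\tau^3)$. Integrating~\eqref{weighted}, we find that $\ln\|f\|$ decreases by at least
\begin{align}
\frac98\,\frac{1-e^{-2}}{46^{1/3}}\,\frac{(T_0e^\tau)^{2/3}}{\tau}>A(\tau).
\end{align}
Initially $\psi\propto e^{-r^2/\pi}$ and $w=1/2\pi$, which gives $\|f\|^2=8$. Since $\|\psi\|\le\|f\|$, we conclude that
\begin{align}
\|\psi(\tau+\ri\pi/8)\|\le\sqrt8\,e^{-A(\tau)}.\label{decay}
\end{align}

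\subsection{Energy distribution}

We fix $\tau\ge4$ and write $A=A(\tau)$. We may assume $A\ge1$, since otherwise~\eqref{exact} is trivial. Define
\begin{align}
\tilde\psi(\nu)=\int_{-\infty}^\infty\frac{du}{\sqrt{2\pi}}\,G(u)\,e^{\ri\nu u}\psi(u),\qquad
G(u)=\left(\frac{2A}{\pi}\right)^{1/4}e^{-A(u-\tau)^2}.
\end{align}
By Plancherel's theorem, $\int\|\tilde\psi\|^2d\nu$ equals the conserved squared norm of $\psi$. Thus $\|\tilde\psi(\nu)\|^2$ is the distribution of $\nu=E\eta$, measured with resolution $\sqrt A$.

We lift the part of the contour with $u>\tau-1$ to ${\rm Im}\,u=\pi/8$. This splits $\tilde\psi$ into three pieces, whose $L^2$ norms on $\nu>-A/4$ we bound in turn.
\begin{itemize}
\item The real half line $u<\tau-1$ gives $\mathcal O(e^{-A})$, by Plancherel's theorem and the decay of $G$.
\item On the vertical segment, $\|\psi\|\le2$ and $|G|\le A^{1/4}e^{-A+\pi^2A/64}$. The integral of $|e^{\ri\nu u}|$ is at most $e^{\pi A/32}$, and at most $1/\nu$ for $\nu>0$. This piece is $\mathcal O(A^{3/4}e^{-0.74A})$.
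\item On the lifted line, $|G|$ is enhanced by $e^{\pi^2A/64}$ and $|e^{\ri\nu u}|\le e^{\pi A/32}$. We apply~\eqref{decay} with $A({\rm Re}\,u)\ge e^{-2/3}A$. By Plancherel's theorem this piece is at most
\begin{align}
\sqrt8\,\exp\left[-\left(e^{-2/3}-\frac{\pi^2}{64}-\frac\pi{32}\right)A\right]\le\sqrt8\,e^{-A/4}.
\end{align}
\end{itemize}
Adding the three pieces and squaring gives~\eqref{exact}.

\section{Residual oscillation of the Wilson line}\label{appB}

Suppose the pair is captured after the mass has settled, while $\vartheta$ still oscillates. The mass is then $\omega=M[1+\varepsilon\cos(m_\vartheta t+\delta)]$ with $\varepsilon\propto a^{-3/2}$. We work to first order in $\varepsilon$. We take $m_\vartheta$ much larger than the orbital frequency, since the opposite case is adiabatic.

The physical orbital energy changes at the rate $-(\dot\omega/\omega)E_{\rm kin}$. This averages to zero except near the origin. There the radial orbit is nearly parabolic, and $E_{\rm kin}=(\alpha_e^2M/9t^2)^{1/3}$, with $t$ measured from the passage. The change of energy per passage is therefore bounded by
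\begin{align}
2\varepsilon m_\vartheta\left(\frac{\alpha_e^2M}{9}\right)^{1/3}\int_0^\infty\frac{\cos m_\vartheta t}{t^{2/3}}\,dt
=\frac{\sqrt3\,\Gamma(1/3)}{9^{1/3}}\,\varepsilon\left(\alpha_e^2Mm_\vartheta^2\right)^{1/3}.
\end{align}
Kicks of this kind are familiar from the microwave ionization of hydrogen~\cite{Casati}. The derivative of the energy with respect to $J$ is the orbital frequency, and there is one passage per period. Even if all the kicks add coherently,
\begin{align}
\left|\frac{dJ}{dt}\right|\le0.36\,\varepsilon\left(\alpha_e^2Mm_\vartheta^2\right)^{1/3}.
\end{align}
Hence $J$ grows at most as $\ln t$ in a matter era and as $t^{1/4}$ in the radiation era. In both cases $\int\Gamma_Jdt$ diverges, so the oscillation can delay the annihilation but cannot prevent it. In the inflation model of Sec.~\ref{models} the oscillation ends at reheating. For $m_\vartheta\sim H_1$ it changes $J$ by less than $10^2$, which is negligible compared with $N_*$.

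If $m_\vartheta$ exceeds the binding energy, a pair can also be ionized by absorbing a single $\vartheta$ quantum. The argument of Sec.~\ref{turning} then applies again, and the pair is recaptured unless its members first reach other particles. Such events would add to the remainder~\eqref{res}. They do not occur for pairs captured during the first roll, whose binding energy is much larger than $m_\vartheta$.

\end{document}
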